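# Complete Hamiltonian flows, Poisson traces and the density property of Calogero–Moser spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a smooth affine symplectic variety whose coordinate ring is generated, as a commutative algebra, by Hamiltonians with complete flows. We prove that the Lie algebra generated by such Hamiltonians contains all Poisson brackets. The Hamiltonian density property of $X$ is thereby reduced to a condition on its top holomorphic de Rham cohomology. We establish the property for every smooth Calogero–Moser space of a complex reflection group, and for all spin Calogero–Moser spaces. For singular Calogero–Moser spaces and for stable loci of certain Poisson involutions we obtain weaker statements.

## 1. Introduction

Andersén–Lempert theory [AL] produces automorphisms of a Stein manifold by approximating arbitrary flows with compositions of complete ones. It rests on what Varolin [V] called the density property: the complete vector fields generate a dense Lie algebra. For arbitrary and for volume preserving vector fields, the criteria of Kaliman and Kutzschebauch [KK1], [KK2] have supplied many examples.

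Much less is known for Hamiltonian vector fields. They do not form a module over the functions, and those criteria do not apply beyond dimension two. The Hamiltonian density property was proved for $\mathbb C^{2n}$ by Forstnerič [F] and for closed coadjoint orbits by Deng and Wold [DW]. Andrist and Huang [AH1], [AH2] proved it for the Calogero–Moser spaces of type $A$, for $(\mathbb C^*)^{2n}$, and for products of manifolds that have it. Calogero–Moser spaces of rank one are Danielewski surfaces, which are treated in [KK2] and [KL]. As far as we know, no general criterion has been available, and the question has remained open for the other reflection groups and for the spin spaces of Gibbons and Hermsen.

In this paper we give such a criterion (Theorem 3.5). We use it to prove the Hamiltonian density property for all smooth Calogero–Moser spaces (Theorem 4.2) and all spin Calogero–Moser spaces (Theorem 5.1).

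The method has two steps. Since a polynomial in a complete Hamiltonian is complete, we can form a long iterated bracket that depends on arbitrary polynomials of one variable. In the first step we read this bracket as a differential operator, and conclude that our Lie algebra contains the whole image of a nonzero differential operator. The operators with this property form a right ideal. In the second step we show that the quotient by this ideal is a flat vector bundle, which forces the ideal to contain every Hamiltonian vector field.

The plan of finding one large object inside the Lie algebra and spreading it by transitivity is due to Kaliman and Kutzschebauch [KK1], whose object is a module of vector fields. The study of Poisson traces through a right $D$-module is due to Etingof and Schedler [ES1].

Section 2 fixes notation. Section 3 contains the general theorem and the criterion. Section 4 treats complex reflection groups. For singular Calogero–Moser spaces we obtain only a statement relative to a subvariety of codimension two (Theorem 4.1). Section 5 treats the spin spaces and stable loci of Poisson involutions.

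## 2. Preliminaries

Varieties are complex and irreducible. Let $X$ be an affine Poisson variety of positive dimension, with coordinate ring $R$. We write $\xi_f=\{f,\cdot\}$ and call $f$ *locally nilpotent* if $\xi_f$ is. For subsets $E,E'\subset R$, we denote by $\{E,E'\}$ the span of the brackets, by $\operatorname{Lie}(E)$ the Lie algebra generated by $E$, and by $\mathbb C[E]$ the commutative algebra generated by $E$. The Leibniz rule gives

$$\{gg',u\}=\{g,g'u\}+\{g',gu\}.\tag{2.1}$$

**Definition 2.1.** Let $(X,\omega)$ be smooth and symplectic. A function $f\in R$ is *complete* if the holomorphic flow of $\xi_f$ exists for all complex times. Let $\mathcal C$ be the set of complete functions. We say that $X$ has the *algebraic Hamiltonian density property* if $\operatorname{Lie}(\mathcal C)=R$.

Regular functions are dense among holomorphic ones. So this implies the Hamiltonian density property of [AH1]: the complete Hamiltonian vector fields generate a dense subalgebra of the holomorphic Hamiltonian vector fields.

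**Lemma 2.2.** *(a) A polynomial in pairwise commuting complete functions is complete.*

*(b) Let $a$ be locally nilpotent. A subspace of $R$ that is stable under all $\exp(t\xi_a)$ is stable under $\xi_a$. In particular this holds for $\operatorname{span}\mathcal C$.*

*Proof.* (a) We have $\xi_{F(f_1,\dots,f_k)}=\sum_i(\partial_iF)(f)\,\xi_{f_i}$. The flows of the $\xi_{f_i}$ commute and preserve the coefficients.

(b) The function $\exp(t\xi_a)u$ is a polynomial in $t$, with linear coefficient $\xi_au$. Poisson automorphisms preserve $\mathcal C$. $\square$

Suppose $X$ is smooth and symplectic of dimension $2n$. Every algebraic $(2n-1)$-form is a sum of forms $g\,df\wedge\omega^{n-1}$. By the algebraic de Rham theorem, $f\mapsto f\omega^n$ therefore induces an isomorphism

$$R/\{R,R\}\simeq H^{2n}(X,\mathbb C).\tag{2.2}$$

Let $D(R)$ be the ring of differential operators on $R$, and $K$ the fraction field of $R$. We need three standard facts; see [MR, Ch. 15] and [HTT, Chs. 1, 2].

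**D1.** If $R'\subset R$ is a finitely generated subalgebra with fraction field $K$, then every differential operator $R'\to R$ extends uniquely to $K$. The ring $D(R)$ consists of the differential operators on $K$ that preserve $R$.

**D2.** For $0\ne h\in R$, the powers of $h$ form an Ore set in $D(R)$, with localization $D(R_h)$.

**D3.** A coherent $D$-module on a smooth variety whose characteristic variety lies in the zero section is a vector bundle with a flat connection. In particular its endomorphism algebra is finite dimensional.

## 3. Lie algebras generated by powers and a criterion for the density property

In the first part of this section $X$ may be singular, and completeness plays no role. Let $S\subset R$ be a set of nonconstant functions, and put

$$\mathfrak L=\operatorname{Lie}\{a^k: a\in S,\ k\ge0\}.$$

We make two assumptions.

**A1.** $R$ is integral over $\mathbb C[S]$, and the two rings have the same fraction field.

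**A2.** The graph on $S$ in which $a$ and $b$ are adjacent when $\{a,b\}\neq0$ is connected and has an edge.

Let $U$ be the open set of smooth points of $X$ at which the fields $\xi_f$, $f\in\mathfrak L$, span the tangent space. The Poisson structure is symplectic on $U$.

**Theorem 3.1.** *Under A1 and A2, there is an ideal $J\subset R$ with zero set $X\setminus U$ such that $\{R,J\}\subset\mathfrak L$. In particular, if $U=X$ then $\{R,R\}\subset\mathfrak L$.*

Since $R$ is finitely generated, A1 already holds for a finite subset of $S$. By A2 there is a walk in the graph through this subset. So we can fix $a_0,\dots,a_N\in S$, with $N\geq1$ and repetitions allowed, such that

$$\{a_{i-1},a_i\}\ne0\qquad(1\le i\le N)\tag{3.1}$$

and $R$ is finite and birational over $R'=\mathbb C[a_0,\dots,a_N]$. Choose $0\neq e\in R$ with $eR\subset R'$.

**Lemma 3.2.** *There is a nonzero $d\in D(R)$ with $d(R)\subset\mathfrak L$.*

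*Proof.* Let $P=\mathbb C[t_0,\dots,t_N]$. Let $\rho:P\to R'$ send $t_i$ to $a_i$, and put $\mathfrak p=\ker\rho$. Define a linear map $\Lambda:P\to R$ by

$$\Lambda\big(f_0(t_0)\cdots f_N(t_N)\big)=f_0(a_0)\,\xi_{a_0}\Big(f_1(a_1)\,\xi_{a_1}\big(\cdots f_{N-1}(a_{N-1})\,\xi_{a_{N-1}}f_N(a_N)\cdots\big)\Big).$$

If $F'=f$, then $f(a)\xi_au=\{F(a),u\}$. Hence $\Lambda(P)\subset\mathfrak L$. By the Leibniz rule,

$$\Lambda(F)=\sum_{|\beta|\le N}c_\beta\,\rho(\partial^\beta F),\qquad c_\beta\in R.\tag{3.2}$$

Consider $\beta=(0,1,\dots,1)$. In a term contributing to $c_\beta$, each of the $N$ derivations $\xi_{a_i}$ must act on a factor $f_j(a_j)$ with $j>i$, and no factor is hit twice. This forces $j=i+1$. So $c_\beta=\prod_i\{a_{i-1},a_i\}$, which is nonzero by (3.1). If $\gamma$ is a minimal multi-index with $c_\gamma\ne0$, then $\Lambda(t^\gamma)=\gamma!\,c_\gamma$. Thus $\Lambda\neq0$.

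By (3.2), $\Lambda$ vanishes on $\mathfrak p^{N+1}$. Let $k\geq0$ be the largest integer with $\Lambda(\mathfrak p^k)\ne0$, and choose $G\in\mathfrak p^k$ with $\Lambda(G)\neq0$. The differential operator $F\mapsto\Lambda(GF)$ vanishes on $\mathfrak p$. It therefore induces a nonzero differential operator $d_0:R'\to R$ with image in $\mathfrak L$. Extend $d_0$ to $K$ by D1, and put $d=d_0\circ e$. Then $d\ne0$ and $d(R)\subset d_0(R')\subset\mathfrak L$. $\square$

**Lemma 3.3.** *Let $Y\subset U$ be a nonempty affine open set. Let $\mathfrak a$ be a nonzero homogeneous ideal of $\mathcal O(T^*Y)$ that is stable under the cotangent lifts of all $\xi_f$, $f\in\mathfrak L$. Then the zero set $C$ of $\mathfrak a$ lies in the zero section.*

*Proof.* The local flows of the cotangent lifts preserve $C$. Let $\pi$ be the Poisson tensor. For a general $x\in Y$, the covectors $v_i=da_i(x)$ span $T_x^*Y$, we have $\pi(v_{i-1},v_i)\ne0$ for all $i$, and $C_x\ne T^*_xY$.

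The function $\frac12(a_i-a_i(x))^2$ belongs to $\mathfrak L$, and its Hamiltonian field vanishes at $x$. Its flow acts on $T_x^*Y$ by the transvections $T_{v_i}(t)$, where

$$T_v(t)\eta=\eta+t\,\pi(v,\eta)\,v .$$

Let $\Sigma$ be the set of $v$ such that all $T_v(t)$ preserve $C_x$. It is a closed cone containing the $v_i$. If $v,w\in\Sigma$, then $T_w(t)v\in\Sigma$, by conjugation. Hence $v+\mathbb Cw\subset\Sigma$ whenever $\pi(w,v)\ne0$.

Suppose that $E_j=\operatorname{span}(v_0,\dots,v_j)$ lies in $\Sigma$. The vectors $v\in E_j$ with $\pi(v_{j+1},v)\neq0$ are dense in $E_j$, so $E_{j+1}\subset\Sigma$. By induction $\Sigma=T_x^*Y$. Transvections generate the symplectic group, which is transitive on nonzero vectors. Therefore $C_x\subset\{0\}$.

Now let $Y'=\{y\in Y:C_y\not\subset\{0\}\}$. This set is Zariski closed because $C$ is conic, and we have just shown that it is not all of $Y$. It is preserved by the local flows of fields that span every tangent space, so it is also open in the classical topology. Hence it is empty. $\square$

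*Proof of Theorem 3.1.* Put

$$I=\{d\in D(R): d(R)\subset\mathfrak L\}.$$

This is a right ideal, and it is nonzero by Lemma 3.2. Since $\mathfrak L$ is a Lie algebra, $\xi_fI\subset I$ for all $f\in\mathfrak L$.

Let $h\ne0$ be such that $Y=\{h\ne0\}$ lies in $U$. By D2, the set $I_h=\{dh^{-k}:d\in I,\ k\geq0\}$ is a right ideal of $D(R_h)$. It too is stable under left multiplication by $\xi_f$ for $f\in\mathfrak L$, so $[\xi_f,I_h]\subset I_h$. Hence Lemma 3.3 applies to the ideal of principal symbols of $I_h$. By D3, the right module $M=D(R_h)/I_h$ has a finite dimensional endomorphism algebra.

Left multiplication by $\xi_f$ defines a homomorphism of Lie algebras $\mathfrak L\to\operatorname{End}(M)$. Its kernel $\mathfrak K$ is an ideal of finite codimension in $\mathfrak L$, so it contains a nonconstant function. Evaluating on the class of $1$, we find

$$\xi_f\in I_h\qquad(f\in\mathfrak K).\tag{3.3}$$

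Since $\mathfrak K$ is a Lie ideal, Lemma 3.3 also applies to the ideal generated by the symbols of the $\xi_f$, $f\in\mathfrak K$. These fields therefore span every tangent space of $Y$.

Let $g\in R$, and write $\xi_g=\sum_iu_i\xi_{f_i}$ with $u_i\in R_h$ and $f_i\in\mathfrak K$. Hamiltonian fields preserve the Liouville volume, so $\sum_i\xi_{f_i}(u_i)=\operatorname{div}\xi_g=0$. By (3.3) we obtain, as operators,

$$\xi_g=\sum_i\xi_{f_i}\circ u_i\in I_h .$$

This means that $\{g,h^kR\}\subset\mathfrak L$ for some $k$. Choose one $k$ that works for a finite set of generators of $R$. By (2.1) it works for every $g\in R$.

Finally, cover $U$ by finitely many sets $\{h\ne0\}$, and let $J$ be the sum of the corresponding ideals $h^kR$. $\square$

**Remark 3.4.** Assumption A2 cannot be dropped. If $S$ is the set of canonical coordinates on $\mathbb C^4$, then $\mathfrak L=\mathbb C[q_1,p_1]+\mathbb C[q_2,p_2]$. For the set of all complete functions, however, A2 will follow from A1.

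In the rest of the section $X$ is smooth and symplectic, of dimension $2n$. We consider two conditions.

**B1.** $R$ is integral over $\mathbb C[\mathcal C]$ with the same fraction field, and the fields $\xi_f$, $f\in\operatorname{Lie}(\mathcal C)$, span every tangent space.

**B2.** $R=\operatorname{span}\mathcal C+\{R,R\}$. Equivalently, the forms $f\omega^n$ with $f\in\mathcal C$ span $H^{2n}(X,\mathbb C)$.

Note that B1 holds whenever $\mathcal C$ generates the algebra $R$.

**Theorem 3.5.** *If B1 holds, then*

$$\operatorname{Lie}(\mathcal C)=\operatorname{span}\mathcal C+\{R,R\}.$$

*Consequently $\operatorname{Lie}(\mathcal C)$ has codimension at most $\dim H^{2n}(X,\mathbb C)$ in $R$, and $X$ has the algebraic Hamiltonian density property if and only if B2 holds.*

*Proof.* Take $S=\mathcal C\setminus\mathbb C$. Then $\mathfrak L=\operatorname{Lie}(\mathcal C)$ by Lemma 2.2(a). Condition B1 gives A1 and $U=X$.

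Every vertex of the graph has a neighbour, because $S$ generates the function field and the bracket is nondegenerate. Suppose that $a$ and $b$ lie in different components, and let $a'$ and $b'$ be neighbours of $a$ and $b$ respectively. Then $a$ and $b$ commute, so $a+b$ is complete. It is adjacent to both $a'$ and $b'$, which is a contradiction. Thus A2 holds.

Theorem 3.1 now gives $\{R,R\}\subset\operatorname{Lie}(\mathcal C)$. The rest is clear from (2.2). $\square$

**Corollary 3.6.** *(a) Each of B1 and B2 passes from two varieties to their product.*

*(b) If $X$ satisfies B1, then $X\times\mathbb C^2$ has the algebraic Hamiltonian density property.*

*(c) Let $Q$ be a smooth affine variety of positive dimension whose complete algebraic vector fields span every tangent space. Then $T^*Q$ has the algebraic Hamiltonian density property.*

*Proof.* (a) The assertion about B1 is clear. For B2, note that $f_1\otimes f_2$ is complete if $f_1$ and $f_2$ are. Moreover, $\{R_1,R_1\}\otimes R_2$ and $R_1\otimes\{R_2,R_2\}$ consist of sums of brackets.

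(b) Every function on $X\times\mathbb C^2$ is a bracket with a linear coordinate of $\mathbb C^2$.

(c) The functions on $Q$ and the symbols of complete vector fields are complete, and they generate $\mathcal O(T^*Q)$. The group in (2.2) vanishes, because $Q$ is affine and has half the dimension of $T^*Q$. $\square$

One way to verify B2 is to use a circle action.

**Proposition 3.7.** *Let $\mathbb C^*$ act on $X$ with moment map $\mu\in R$. Suppose that the fixed point set $F$ is finite, that $\mu$ is injective on $F$, and that $X$ has no odd cohomology. Then $R=\mathbb C[\mu]+\{R,R\}$, and so B2 holds.*

*Proof.* Since $X$ is affine, its equivariant cohomology $H^*_{\mathbb C^*}(X)$ is computed by the algebraic Cartan complex $(\Omega^*(X)^{\mathbb C^*}[u],\,d-u\iota)$. For a cocycle $\alpha=\sum_iu^{j-i}\alpha_{2i}$ of degree $2j\geq2n$, put $\theta(\alpha)=[\alpha_{2n}]\in H^{2n}(X)$. This depends only on the class of $\alpha$, because there are no algebraic forms of degree $2n+1$. Clearly $\theta(u\alpha)=\theta(\alpha)$.

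For $j=n$ the map $\theta$ is the forgetful map. It is onto because the odd cohomology vanishes. Hence $\theta$ is onto for every $j\ge n$.

For large $j$, restriction to $F$ identifies $H^{2j}_{\mathbb C^*}(X)$ with $\mathbb C^F$, by the localization theorem. Choose the sign of $\mu$ so that $\omega+u\mu$ is a cocycle. The classes $u^{j-l}(\omega+u\mu)^l$ with $0\le l<|F|$ restrict to $\mu^l|_F$, so they span. Their images under $\theta$ are multiples of classes $[\mu^k\omega^n]$. Finally, the powers of $\mu$ are complete by Lemma 2.2(a). $\square$

## 4. Calogero–Moser spaces associated with complex reflection groups

Let $W\subset GL(V)$ be a finite complex reflection group, $V\neq0$, and let $c$ be a class function on its reflections. Let $Z_c$ be the centre of the rational Cherednik algebra at $t=0$. The *Calogero–Moser space* is the Poisson variety $X_c=\operatorname{Spec}Z_c$. We recall the following facts from [EG] and [BR].

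**F1.** The algebra $Z_c$ is filtered, with associated graded Poisson algebra $R_0=\mathbb C[V\oplus V^*]^W$. It contains the Euler element

$$\mathrm{eu}=\sum_ix_iy_i+\sum_sc'_s\,s .$$

Here $x_i\in V^*$ and $y_i\in V$ are dual bases, and $c'$ is a class function on the reflections. The function $\mathrm{eu}$ is a moment map for a $\mathbb C^*$-action.

**F2.** $A=\mathbb C[V]^W$ and $B=\mathbb C[V^*]^W$ are Poisson commutative subalgebras of $Z_c$ that consist of locally nilpotent functions. The algebra $Z_c$ is a finite free module over $A\otimes B$.

**F3.** Let $\delta\in A$ be the discriminant. The open set $\{\delta\ne0\}$ of $X_c$ is Poisson isomorphic to $T^*(V_{\rm reg}/W)$. The elements of $A$ become the same functions on the base. A homogeneous $b\in B$ becomes a polynomial in the momenta with leading part $b$. The same holds with $V$ and $V^*$ exchanged, for the discriminant $\delta^*\in B$.

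### 4.1 Arbitrary groups and parameters

Put $\mathfrak L_0=\operatorname{Lie}(A\cup B)$.

**Theorem 4.1.** *For every $W$ and $c$ there is an ideal $J\subset Z_c$, with zero set contained in $\{\delta=\delta^*=0\}$, such that $\{Z_c,J\}\subset\mathfrak L_0$. Moreover, $Z_c$ is finite and birational over an algebra generated by locally nilpotent functions.*

*Proof.* Let $G$ be the group generated by the automorphisms $\exp\xi_f$, $f\in A\cup B$. Let $S$ be the set of nonconstant elements of $G\cdot(A\cup B)$. All of them are locally nilpotent. Since $G$ preserves $\mathfrak L_0$, the Lie algebra $\mathfrak L$ of Section 3 equals $\mathfrak L_0$. By Lemma 2.2(b), $\mathfrak L_0\subset\mathbb C+\operatorname{span}S$.

Fix $x\in V_{\rm reg}$, a homogeneous $b\in B$ of degree $k>0$, and $a_1,\dots,a_{k-1}\in A$. By F3, the function $\xi_{a_1}\cdots\xi_{a_{k-1}}b\in\mathfrak L_0$ is affine on the cotangent fibre at $x$. Its linear part is

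$$\pm\,\partial_{da_1(x)}\cdots\partial_{da_{k-1}(x)}b .$$

The covectors $da_i(x)$ can be chosen arbitrarily. Suppose all these linear forms vanish at $p\in V^*$. Taking every $da_i(x)$ equal to $p$, we get $b(p)=0$ for all homogeneous invariants $b$ of positive degree. Hence $p=0$.

It follows that $\mathfrak L_0$ separates points and tangent vectors of $\{\delta\ne0\}$. The same is true on $\{\delta^*\neq0\}$. So $U$ contains both sets, and A1 holds by F2.

By F2 and F3, a function commuting with both $A$ and $B$ is constant. So every element of $S$ has a neighbour in $A\cup B$. The centralizer in $B$ of a nonconstant element of $A$ is a proper subspace. Hence any two nonconstant elements of $A$ have a common neighbour in $B$, and every nonconstant element of $B$ has a neighbour in $A$. This proves A2, and Theorem 3.1 applies. $\square$

### 4.2 The smooth case

**Theorem 4.2.** *Every smooth Calogero–Moser space $X_c$ has the algebraic Hamiltonian density property.*

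The space $X_c$ is the product of $T^*(V^W)$ and the spaces of the irreducible factors of $W$. By Theorem 3.5 and Corollary 3.6(a), it suffices to verify B1 and B2 for irreducible $W$. By [B1], if $X_c$ is smooth then $W$ is a symmetric group, a group $G(m,1,n)$ with $m\ge2$, or the exceptional group $G_4$. We treat these in turn. For symmetric groups the Hamiltonian density property is due to [AH1], [AH2]; we include that case because products are needed.

We use two consequences of F1, both proved by induction on the filtration degree. A set of functions generates $Z_c$ if its symbols generate $R_0$. A subspace $E$ satisfies $Z_c=E+\{Z_c,Z_c\}$ if its symbols span $R_0$ modulo $\{R_0,R_0\}$.

**Proposition 4.3.** *If $W$ is a symmetric group in its reflection representation and $X_c$ is smooth, then B1 and B2 hold.*

*Proof.* By Weyl's theorem, $R_0$ is generated by the polarizations of the power sums $p_k\in A$. Up to nonzero factors, these are the symbols of the functions $\xi_q^{\,j}p_k$, where $q\in B$ is the quadratic invariant. These functions lie in $\operatorname{span}\mathcal C$ by Lemma 2.2(b), which proves B1. By [ES2] we have $R_0=\mathbb C+\{R_0,R_0\}$, which gives B2. $\square$

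**Proposition 4.4.** *If $W=G(m,1,n)$ with $m\geq2$ and $X_c$ is smooth, then B1 and B2 hold.*

*Proof.* The algebra $R_0$ is generated by the sums $p_{a,b}=\sum_ix_i^ay_i^b$ with $a\equiv b \pmod m$. We give $p_{a,b}$ the weight $a-b$.

We use the quiver description of $X_c$ ([EG, §11], [G2]). Up to a scalar factor in the bracket, $X_c$ is the Hamiltonian reduction by $GL_n^m$ of the space of quadruples $(P,Q,v,w)$. Here $P$ and $Q$ are endomorphisms of degrees $1$ and $-1$ of $\bigoplus_{j\in\mathbb Z/m}\mathbb C^n$, while $v$ and $w$ are a vector and a covector of degree zero. The symbol of $\gamma_k=\operatorname{tr}(PQ)^k$ is a nonzero multiple of $p_{k,k}$.

After rescaling time, the flow of $\gamma_k$ is

$$P\mapsto e^{t(PQ)^{k-1}}P,\qquad Q\mapsto Qe^{-t(PQ)^{k-1}} .$$

It is complete and preserves $PQ$. By Lemma 2.2(a), the algebra $\Gamma=\mathbb C[\gamma_1,\gamma_2,\dots]$ consists of complete functions.

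For $j>0$ we have $\{p_{mj,0},p_{b+1,b+1}\}=\pm mj(b+1)\,p_{b+mj,b}$, and there is a similar formula with the two indices exchanged. So every $p_{a,b}$ is the symbol of an element of $\Gamma+\{A\cup B,\Gamma\}$. This space lies in $\operatorname{span}\mathcal C$ by Lemma 2.2(b). Hence $\mathcal C$ generates $Z_c$, which proves B1.

For B2 it suffices to show that $R_0=\Gamma_0+\{R_0,R_0\}$, where $\Gamma_0$ is generated by the $p_{k,k}$. Put $\mu=p_{1,1}$. An element of nonzero weight is a bracket with $\mu$. For $f$ homogeneous of weight zero, we prove by induction on $\deg f$ that

$$\mu^jf\in\Gamma_0+\{R_0,R_0\}\quad\text{for all } j\ge0.$$

We may assume that $f$ is a monomial in the $p_{a,b}$ that does not lie in $\Gamma_0$. Then $f=gg'$, where $g$ has some weight $l\ne0$. We have

$$\{g,\mu^{j+1}g'\}=\mu^{j+1}\{g,g'\}\pm(j+1)\,l\,\mu^jf .$$

The function $\{g,g'\}$ has weight zero and smaller degree than $f$. This completes the induction. $\square$

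**Proposition 4.5.** *If $W=G_4$ and $X_c$ is smooth, then B1 and B2 hold.*

*Proof.* The group has order $24$, acts on $V=\mathbb C^2$, and has irreducible characters of degrees $1,1,1,2,2,2,3$. We use three known facts about a smooth $X_c$.

(i) The points of $X_c$ above the origin of $V/W\times V^*/W$ are the $\mathbb C^*$-fixed points. Sending $\chi\in\operatorname{Irr}W$ to the central character $z_\chi$ of its baby Verma module gives a bijection onto them. The scheme-theoretic fibre over the origin has length $\chi(1)^2$ at $z_\chi$ [G1].

(ii) Let $x\in V$ have stabilizer $W_x$. The completions of $X_c(W,V)$ and $X_c(W_x,V)$ along their fibres over $x$ are isomorphic, compatibly with the maps to $V/W$ and $V/W_x$ ([BE], [B2]).

(iii) $X_c$ has no odd cohomology [EG, Theorem 1.8].

*Proof of B1.* In view of Theorem 4.1, it suffices to show that the set $Y$ where the fields $\xi_f$, $f\in\mathfrak L_0$, fail to span is empty. This set is invariant under the flows of $A$ and $B$. By the proof of Theorem 4.1, it lies in $\{\delta=\delta^*=0\}$.

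We first note that $X_c\to V/W$ is a submersion away from the fibre over $0$. Over $V_{\rm reg}$ this follows from F3. At any other $x\ne0$ the stabilizer is cyclic. By (ii), the map is then modelled on the product of $T^*\mathbb C\to\mathbb C$ with the function $s$ on a surface $ss'=p(z)$. Smoothness forces $p$ to have simple roots, and then $s$ has no critical points.

Suppose a point of $Y$ has nonzero image in $V/W$. Its orbit under the flows of $A$ is then two dimensional. This orbit lies in $Y$ and in one fibre of $X_c\to V/W$. By F2 it maps with finite fibres to the curve $\{\delta^*=0\}\subset V^*/W$, which is impossible. By symmetry, $Y$ lies above the origin of $V/W\times V^*/W$.

Thus $Y$ is finite, and each of its points is fixed by all the flows. At such a point the four basic invariants in $A$ and $B$ vanish to second order. So the fibre has length at least $2^4$ there. This contradicts (i), since $\chi(1)^2\le9$.

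*Proof of B2.* By Proposition 3.7 and (iii), it suffices to show that the seven numbers

$$\kappa(\chi)=\mathrm{eu}(z_\chi)=\chi(1)^{-1}\sum_sc'_s\chi(s)$$

are distinct.

We claim that $\kappa(\chi')\ne\kappa(\chi)$ whenever $\chi'$ occurs in $V^*\otimes\chi$. Suppose otherwise. Let $v$ lie in the $\chi'$-component of the degree one part of the Verma module $\mathbb C[V]\otimes\chi$. Then

$$\sum_ix_i(y_iv)=(\kappa(\chi)-\kappa(\chi'))\,v=0,$$

so $y_iv=0$ for all $i$. We obtain a nonzero map between the two baby Verma modules, and hence $z_{\chi'}=z_\chi$. But $\chi'\ne\chi$, as the action of $-1\in W$ shows. This contradicts (i).

The reflections form two conjugacy classes, represented by $s$ and $s^{-1}$. Let $\zeta$ be a primitive cube root of unity. On the characters of degrees $1$, $2$ and $3$, the ratio $\chi(s)/\chi(1)$ takes the values $\zeta^j$, $-\zeta^j/2$ and $0$ respectively, where $j\in\mathbb Z/3$. So the values of $\kappa$ are

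$$k_j,\qquad -k_j/2,\qquad 0\qquad(j\in\mathbb Z/3),\qquad\text{with } k_0+k_1+k_2=0 .$$

For a suitable choice of $\zeta$, tensoring the $j$-th linear character with $V^*$ gives the $(j+1)$-st character of degree two. The claim yields $2k_j+k_{j+1}\neq0$, that is, $k_j\ne k_{j+2}$. So the $k_j$ are distinct. Tensoring a character of degree two with $V^*$ gives a representation containing the character of degree three. So $k_j\ne0$.

Finally, an equality $k_i=-k_j/2$ would give $k_i=0$ if $i=j$. If $i\ne j$, it would give $k_i=k_l$, where $l$ is the third index. Hence all seven values are distinct. $\square$

This completes the proof of Theorem 4.2.

## 5. Spin Calogero–Moser spaces and stable loci of Poisson involutions

For $n,r\ge1$, the spin Calogero–Moser space of Gibbons and Hermsen [GH] is

$$\mathcal M_{n,r}=\{(P,Q,v,w):[P,Q]+vw=1\}/GL_n .$$

Here $P$ and $Q$ are $n\times n$ matrices, $v$ is $n\times r$, and $w$ is $r\times n$. It is a smooth connected affine symplectic variety of dimension $2nr$; see [BP].

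**Theorem 5.1.** *The variety $\mathcal M_{n,r}$ has the algebraic Hamiltonian density property for all $n$ and $r$.*

*Proof.* By classical invariant theory, the coordinate ring is generated by the functions $\operatorname{tr}M$ and the entries of $wMv$, where $M$ is a word in $P$ and $Q$. Since $[P,Q]=1-vw$, exchanging two adjacent letters of $M$ changes such a function by a polynomial in generators with shorter words. By induction on the length, the symmetrized words suffice. So the ring is generated by the functions

$$\operatorname{tr}L^k,\qquad (wL^kv)_{\alpha\beta},\qquad\text{where } L=sP+tQ,\ (s,t)\ne0,\ k\geq0.\tag{5.1}$$

Let $L'$ be a combination of $P$ and $Q$ that is canonically conjugate to $L$. Consider the flow of a function (5.1) on the space of all quadruples. The matrix $L$ is constant. The matrices $v$ and $w$ satisfy linear equations with constant coefficients. The derivative of $L'$ depends only on $L$, $v$ and $w$. The flow is therefore complete, and it descends to $\mathcal M_{n,r}$. This proves B1.

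The derivation $\xi_{\operatorname{tr}P}$ is locally nilpotent and sends $\operatorname{tr}Q$ to a nonzero constant. It is therefore surjective, so $R=\{R,R\}$ and B2 holds. Theorem 3.5 completes the proof. $\square$

The hypothesis of our criterion also behaves well under Dirac reduction. Let $\sigma$ be an algebraic Poisson involution of a smooth affine symplectic variety $X$, and let $Y$ be a component of positive dimension of its stable locus. Then $Y$ is a smooth affine symplectic variety. With $f^\sigma=\frac12(f+\sigma^*f)$, its bracket is

$$\{f|_Y,g|_Y\}_Y=\{f^\sigma,g^\sigma\}|_Y;\tag{5.2}$$

see [X] and [L, (3.4)].

**Proposition 5.2.** *Suppose that $\mathcal O(X)$ is generated by complete functions $f$ with $\{f,\sigma^*f\}=0$. Then $\mathcal O(Y)$ is generated by complete functions. Hence the complete functions on $Y$ generate a Lie subalgebra of finite codimension that contains all brackets, and $Y\times\mathbb C^2$ has the algebraic Hamiltonian density property.*

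*Proof.* For each generator $f$, the function $f^\sigma$ is complete by Lemma 2.2(a). Its flow commutes with $\sigma$, and so preserves $Y$. By (5.2), it restricts to the flow of $f|_Y$. These restrictions generate $\mathcal O(Y)$. Now apply Theorem 3.5 and Corollary 3.6(b). $\square$

For example, let $g$ be a diagonal $r\times r$ matrix with entries $\pm1$. The map $(P,Q,v,w)\mapsto(-P,-Q,vg,gw)$ induces a Poisson involution of $\mathcal M_{n,r}$, and it multiplies each function (5.1) by a sign. Proposition 5.2 therefore applies to every component of positive dimension of its stable locus.

**Remark 5.3.** Two questions are left open. We have not verified B2 for these stable loci. For singular $X_c$, we have not determined the largest ideal $J$ for which Theorem 4.1 holds.

## References

[AL] E. Andersén and L. Lempert, *On the group of holomorphic automorphisms of $\mathbb C^n$*, Invent. Math. 110 (1992).

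[AH1] R. B. Andrist and G. Huang, *The symplectic density property for Calogero–Moser spaces*, J. London Math. Soc. (2025).

[AH2] R. B. Andrist and G. Huang, *Direct products for the Hamiltonian density property*, arXiv preprint (2024).

[B1] G. Bellamy, *On singular Calogero–Moser spaces*, Bull. London Math. Soc. 41 (2009).

[B2] G. Bellamy, *Cuspidal representations of rational Cherednik algebras at $t=0$*, Math. Z. 269 (2011).

[BE] R. Bezrukavnikov and P. Etingof, *Parabolic induction and restriction functors for rational Cherednik algebras*, Selecta Math. 14 (2009).

[BP] R. Bielawski and V. Pidstrygach, *On the symplectic structure of instanton moduli spaces*, Adv. Math. 226 (2011).

[BR] C. Bonnafé and R. Rouquier, *Cherednik algebras and Calogero–Moser cells*, arXiv:1708.09764.

[DW] F. Deng and E. F. Wold, *Hamiltonian Carleman approximation and the density property for coadjoint orbits*, Ark. Mat. 60 (2022).

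[EG] P. Etingof and V. Ginzburg, *Symplectic reflection algebras, Calogero–Moser space, and deformed Harish-Chandra homomorphism*, Invent. Math. 147 (2002).

[ES1] P. Etingof and T. Schedler, *Poisson traces and $D$-modules on Poisson varieties*, Geom. Funct. Anal. 20 (2010).

[ES2] P. Etingof and T. Schedler, *Poisson traces for symmetric powers of symplectic varieties*, Int. Math. Res. Not. (2014).

[F] F. Forstnerič, *Actions of $(\mathbb R,+)$ and $(\mathbb C,+)$ on complex manifolds*, Math. Z. 223 (1996).

[GH] J. Gibbons and T. Hermsen, *A generalisation of the Calogero–Moser system*, Physica D 11 (1984).

[G1] I. Gordon, *Baby Verma modules for rational Cherednik algebras*, Bull. London Math. Soc. 35 (2003).

[G2] I. Gordon, *Quiver varieties, category $\mathcal O$ for rational Cherednik algebras, and Hecke algebras*, Int. Math. Res. Pap. (2008).

[HTT] R. Hotta, K. Takeuchi and T. Tanisaki, *$D$-modules, perverse sheaves, and representation theory*, Birkhäuser, 2008.

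[KK1] S. Kaliman and F. Kutzschebauch, *Criteria for the density property of complex manifolds*, Invent. Math. 172 (2008).

[KK2] S. Kaliman and F. Kutzschebauch, *Algebraic volume density property of affine algebraic manifolds*, Invent. Math. 181 (2010).

[KL] F. Kutzschebauch and M. Leuenberger, *The Lie algebra generated by locally nilpotent derivations on a Danielewski surface*, Ann. Sc. Norm. Super. Pisa Cl. Sci. 15 (2016).

[L] L.-C. Li, *Poisson involutions, spin Calogero–Moser systems associated with symmetric Lie subalgebras and the symmetric space spin Ruijsenaars–Schneider models*, Comm. Math. Phys. 265 (2006).

[MR] J. C. McConnell and J. C. Robson, *Noncommutative Noetherian rings*, Amer. Math. Soc., 2001.

[V] D. Varolin, *The density property for complex manifolds and geometric structures*, J. Geom. Anal. 11 (2001).

[X] P. Xu, *Dirac submanifolds and Poisson involutions*, Ann. Sci. École Norm. Sup. 36 (2003).
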